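\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Hs}{\mathcal{H}^1}
\newcommand{\e}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}

\title{Uniqueness of displacements in perfect plasticity problems arising in anti-plane shear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove uniqueness of the displacement and of the plastic strain for the Prandtl--Reuss system of anti-plane shear
\[
Du=\A\sigma+p,\qquad \nabla\cdot\sigma=0,\qquad \sigma\in K,\qquad \dot p\in N_K(\sigma),
\]
with Dirichlet data on a bounded convex planar domain. The data may be any of finite energy, and the initial stress is assumed to be locally in $H^{1/2}$. Nothing is assumed about the plastic zone, and slip along the boundary is allowed. The same conclusion holds for the static Hencky problem. It persists for data with three jumps, but can fail for data with four jumps, and for Lipschitz data on a non-convex polygon. The proof adapts a calibration argument from conductivity imaging.
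\end{abstract}

\section{Introduction}

Consider the quasi-static evolution problem
\begin{equation}\label{PR}
\left\{\begin{array}{ll}
Du=\A\sigma+p,\quad \nabla\cdot\sigma=0 &\mbox{in }\Omega,\\
\sigma\in K,\quad \dot p\in N_K(\sigma) &\mbox{in }\Omega,\\
u=w &\mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^2$ is a bounded Lipschitz domain, $\A$ is a constant symmetric positive definite matrix, and $N_K$ is the normal cone of a compact convex set $K\subset\R^2$. This is the Prandtl--Reuss model for a perfectly plastic cylinder of cross-section $\Omega$ sheared along its axis. The unknowns are the displacement $u$, the stress $\sigma$ and the plastic strain $p$. Writing $p$ in place of $\dot p$ gives the static model of Hencky. When $K$ is the unit disc and $\A=I$, the latter is the optimality system of
\begin{equation}\label{Hencky}
\min_{u\in BV(\Omega)}\left\{\int_\Omega W(\nabla u)\,dx+|D^su|(\Omega)+\int_{\partial\Omega}|w-u|\,d\Hs\right\},
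\end{equation}
where $W(\xi)=\frac12|\xi|^2$ for $|\xi|\le1$ and $W(\xi)=|\xi|-\frac12$ for $|\xi|>1$.

The existence theory of perfect plasticity goes back to Suquet \cite{Suq} (see also \cite{DDM}). The stress is unique, but a one-dimensional example in \cite{Suq} shows that $u$ and $p$ need not be. For evolutions in more than one dimension, uniqueness has been established, as far as we know, only for special loadings, such as the bi-axial test with its homogeneous stress \cite{FGM}.

Babadjian and Francfort \cite{BF1,BF2} singled out (\ref{Hencky}) as a first step towards the uniqueness of elasto-plastic evolutions. They showed that uniqueness fails under mixed boundary conditions. For pure Dirichlet data on a $C^{1,1}$ domain they proved uniqueness provided that the unknown set $\{|\sigma|=1\}$ is convex, and they left open whether this hypothesis is needed. An earlier result of Lledos, described in the introduction of \cite{BF2}, gives uniqueness within the class of uniformly continuous functions, a class which need not contain a minimizer.

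In this paper we prove uniqueness on every convex domain for every datum of finite energy, both for (\ref{Hencky}) and for the evolution (\ref{PR}). We also show by examples that there is no such theorem for all domains or for all integrable data.

The method comes from the work of Moradifam, Nachman and Tamasan \cite{MNT} on weighted least gradient problems in conductivity imaging. There, one divergence free field, the current density, calibrates all minimizers at once. It therefore prescribes the normals of their level sets, which are then shown to be regular and are followed to the boundary. Here the stress takes the place of the current density, and we follow the level curves of the \emph{difference} of two velocities. Two ingredients of \cite{MNT} are not available. The calibration is not known to be continuous; we use instead a quantitative form of the flow rule (Proposition \ref{interior}). Moreover, the boundary values need not be attained, so a level curve may run along $\partial\Omega$. We handle this by testing the calibration against cones with vertex on the boundary (Lemmas \ref{weight} and \ref{taut}).

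\medskip

We turn to the precise setting. We assume that $0$ is an interior point of $K$, and we impose the following {\em structural hypothesis}:
\begin{equation}\label{str}
K\mbox{ is strictly convex and }\partial K\mbox{ is of class }C^1.
\end{equation}
In anti-plane shear the criteria of von Mises and of Tresca both give a disc, and Hill's orthotropic criterion gives an ellipse. Let $H(\xi)=\max_{\zeta\in K}\zeta\cdot\xi$, let $\nu$ be the outer unit normal of $\Omega$, and set
\[
\mathcal K=\{\sigma\in L^\infty(\Omega;\R^2):\ \nabla\cdot\sigma=0,\ \ \sigma\in K\mbox{ a.e.}\}.
\]
Every $\sigma\in\mathcal K$ has a normal trace $\sigma\cdot\nu\in L^\infty(\partial\Omega)$, see \cite{An}. For $g\in L^1(\partial\Omega)$, let $\mathcal A(g)$ be the set of triples $(U,e,q)\in BV(\Omega)\times L^2(\Omega;\R^2)\times\mathcal M(\Ob;\R^2)$ such that
\[
DU=e+q\ \mbox{ in }\Omega,\qquad q=(g-U)\nu\,\Hs\ \mbox{ on }\partial\Omega,
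\]
where $\mathcal M$ denotes the finite Radon measures. We say that $\sigma\in\mathcal K$ {\em calibrates} $(U,e,q)\in\mathcal A(g)$ if
\begin{equation}\label{cal}
\int_{\Ob}H\Big(\frac{dq}{d|q|}\Big)\,d|q|=\int_{\partial\Omega}(\sigma\cdot\nu)\,g\,d\Hs-\int_\Omega\sigma\cdot e\,dx.
\end{equation}
The right side is the total mass of the pairing of $\sigma$ with $q$, so (\ref{cal}) is the usual weak form of $q\in N_K(\sigma)$.

A {\em Hencky solution} with datum $w\in L^1(\partial\Omega)$ is a triple $(u,\sigma,p)$ such that $\sigma\in\mathcal K$ calibrates $(u,\A\sigma,p)\in\mathcal A(w)$. For the unit disc and $\A=I$, Hencky solutions exist, their displacements are exactly the minimizers of (\ref{Hencky}), and $\sigma\in H^1_{loc}(\Omega;\R^2)$; see \cite[Section 3.1]{BF2}.

An {\em evolution} with datum $w\in W^{1,1}(0,T;L^1(\partial\Omega))$ is an absolutely continuous map $(u,\sigma,p):[0,T]\to BV(\Omega)\times L^2(\Omega;\R^2)\times\mathcal M(\Ob;\R^2)$ such that
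\begin{itemize}
\item for every $t$, $\sigma(t)\in\mathcal K$ and $(u(t),\A\sigma(t),p(t))\in\mathcal A(w(t))$;
\item for a.e. $t$, $(\dot u(t),\A\dot\sigma(t),\dot p(t))$ lies in $\mathcal A(\dot w(t))$ and is calibrated by $\sigma(t)$.
\end{itemize}
This is the scalar form of the rate formulation in \cite{DDM}. The derivatives $\dot u$ and $\dot p$ are taken in the weak$^*$ sense. They exist a.e., have integrable norms, and give back $u$ and $p$ upon integration \cite[Appendix]{DDM}.

\begin{definition}[Admissibility]
A point $x\in\partial\Omega$ is {\em singular} for $g\in L^1(\partial\Omega)$ if
\[
\liminf_{r\to0}\ \frac1r\,\inf_{c\in\R}\int_{\partial\Omega\cap B_r(x)}|g-c|\,d\Hs>0.
\]
We call $g$ {\em admissible} if it has at most three singular points.
\end{definition}

A continuous function has no singular points. Neither has a function in $H^{1/2}(\partial\Omega)$, because its squared mean oscillation on $I=\partial\Omega\cap B_r(x)$ is at most $C\int_I\int_I|g(y)-g(y')|^2|y-y'|^{-2}$, which tends to zero with $r$. Our main result reads as follows.

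\begin{theorem}[Uniqueness]\label{main}
Let $\Omega\subset\R^2$ be bounded, open and convex, and let $K$ satisfy (\ref{str}).

(a) Let $w\in W^{1,1}(0,T;L^1(\partial\Omega))$, with $\dot w(t)$ admissible for a.e. $t$. Then there is at most one evolution with datum $w$ and a given initial state $(u_0,\sigma_0,p_0)$, provided that $\sigma_0\in H^{1/2}_{loc}(\Omega;\R^2)$.

(b) If $w\in L^1(\partial\Omega)$ is admissible, there is at most one Hencky solution with datum $w$. In particular, (\ref{Hencky}) has exactly one minimizer.
\end{theorem}

Part (a) covers all $w\in W^{1,1}(0,T;H^{1/2}(\partial\Omega))$, which is the class used in the existence theory. The condition on $\sigma_0$ holds for a body that is initially unstressed. The restrictions on $\Omega$ and $w$ cannot be dropped, even in the isotropic case.

\begin{theorem}[Non-uniqueness]\label{sharp}
Let $K$ be the unit disc and $\A=I$. In each of the following situations there is a datum with infinitely many Hencky solutions, and a datum with infinitely many evolutions issuing from one initial state with $\sigma_0\in H^1_{loc}(\Omega;\R^2)$:

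(i) $\Omega$ is a disc, and the datum is piecewise smooth with four jumps;

(ii) $\Omega$ is a simply connected polygon, and the datum is Lipschitz.
\end{theorem}

Let us compare these statements with \cite{BF2}. The theorem there is static and conditional on the shape of the plastic zone, but it allows non-convex domains and arbitrary integrable data. Theorem \ref{sharp}(i) shows that in this generality the condition cannot be removed. Theorem \ref{main}(b) removes it for convex domains and admissible data. We do not treat body forces or the vectorial problem, and we do not know whether the condition on $\sigma_0$ is necessary.

The next example, which is elementary, explains why corners are excluded in (\ref{str}).

\begin{example}
Suppose that $N_K(\zeta)$ has an interior point $\xi$ for some $\zeta\in\partial K$, and let $w(x)=(\A\zeta+\xi)\cdot x$. Then $(w+\varphi,\zeta,\xi+\nabla\varphi)$ is a Hencky solution for every $\varphi\in C^1_c(\Omega)$ with small gradient, since both sides of (\ref{cal}) equal $|\Omega|\,\zeta\cdot\xi$.
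\end{example}

\section{Preliminaries}

In this section and the next, $\Omega$ is convex and (\ref{str}) holds. We write $\xi^\perp=(-\xi_2,\xi_1)$, $\nabla^\perp\phi=(\nabla\phi)^\perp$ and $G(\xi)=H(\xi^\perp)$.

For a unit vector $n$, let $S(n)$ be the point of $K$ with $S(n)\cdot n=H(n)$. By (\ref{str}), $S$ is well defined and is a homeomorphism of the unit circle onto $\partial K$. Its injectivity gives
\begin{equation}\label{strict}
G(\xi+\xi')<G(\xi)+G(\xi')\qquad\mbox{for all unit vectors }\xi\ne\xi'.
\end{equation}
By compactness, for each $\alpha>0$ there is $C_\alpha$ such that
\begin{equation}\label{modulus}
|\zeta-S(n)|^4\le\alpha+C_\alpha\big(H(n)-n\cdot\zeta\big)\qquad\mbox{for }\zeta\in K,\ |n|=1.
\end{equation}

Let $\mathcal L$ be the set of functions $\phi:\R^2\to\R$ such that
\[
\phi(y)-\phi(x)\le G(y-x)\qquad\mbox{for all }x,y.
\]
These are the Lipschitz functions with $\nabla^\perp\phi\in K$ a.e. The set $\mathcal L$ is closed under maxima, minima and addition of constants, and it contains the cones $G(\cdot-x_0)$ and $-G(x_0-\cdot)$. Put $\rho_\e=\chi_{B_\e}/|B_\e|$ and $\phi_\e=\phi*\rho_\e$. If $\phi\in\mathcal L$, then $\phi_\e\in\mathcal L\cap C^1(\R^2)$ and $|\phi-\phi_\e|\le C\e$.

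Since $\Omega$ is convex, each $\sigma\in\mathcal K$ has the form $\nabla^\perp v$, with $v(y)-v(x)\le G(y-x)$ on $\Ob$. We extend $v$ to an element of $\mathcal L$ by $v(x)=\min_{y\in\Ob}\{v(y)+G(x-y)\}$, and we set $\sigma=\nabla^\perp v$ on all of $\R^2$ and $\sigma_\e=\nabla^\perp v_\e=\sigma*\rho_\e$. On $\partial\Omega$ we have $\sigma\cdot\nu=\partial_\tau v$, where $\tau=-\nu^\perp$.

Given $(U,e,q)\in\mathcal A(g)$, define for Lipschitz $\phi$
\[
\ell(\phi)=\int_{\partial\Omega}g\,\partial_\tau\phi\,d\Hs-\int_\Omega e\cdot\nabla^\perp\phi\,dx.
\]
This functional depends only on $g$ and $e$. It is continuous along uniformly convergent sequences with bounded Lipschitz constants, because the derivatives then converge weakly$^*$ in $L^\infty$. The Gauss--Green formula in $BV$ gives
\begin{equation}\label{GG}
\int_{\Ob}\nabla^\perp\phi\cdot dq=\ell(\phi),
\end{equation}
first for $\phi\in C^2(\R^2)$ and then, by approximation, for $\phi\in C^1(\R^2)$. The right side of (\ref{cal}) is $\ell(v)$.

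Suppose that $\sigma$ calibrates $(U,e,q)$, and let $n=dq/d|q|$. We shall measure the distance from $\sigma$ to $S(n)$ by the nonnegative functions
\begin{align*}
\delta_\e(x)&=\int\big(H(n(x))-n(x)\cdot\sigma(y)\big)\rho_\e(x-y)\,dy=H(n(x))-n(x)\cdot\sigma_\e(x),\\
\beta_\e(x)&=\int|\sigma(y)-S(n(x))|^4\rho_\e(x-y)\,dy.
\end{align*}

\begin{lemma}\label{basic}
Let $\sigma=\nabla^\perp v\in\mathcal K$ calibrate $(U,e,q)\in\mathcal A(g)$. Then
\begin{equation}\label{gap}
\int_{\Ob}\big(H(n)-n\cdot\nabla^\perp\phi\big)\,d|q|=\ell(v-\phi)\qquad\mbox{for }\phi\in\mathcal L\cap C^1(\R^2),
\end{equation}
and $\ell(v-\phi)\ge0$ for all $\phi\in\mathcal L$. Moreover, as $\e\to0$,
\begin{equation}\label{limits}
\int_{\Ob}\Big(\delta_\e+\beta_\e+\frac{|v-v_\e|}{\e}\Big)\,d|q|\to0.
\end{equation}
\end{lemma}
{\bf Proof:} Subtracting (\ref{GG}) from (\ref{cal}) gives (\ref{gap}). The integrand there is nonnegative, so $\ell(v-\phi)\geq0$ follows on approximating $\phi$ by $\phi_\e$. The choice $\phi=v_\e$ gives $\int\delta_\e\,d|q|=\ell(v-v_\e)\to0$. By (\ref{modulus}) we have $\beta_\e\le\alpha+C_\alpha\delta_\e$ for every $\alpha>0$, hence $\int\beta_\e\,d|q|\to0$.

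Finally, fix $x$ and let $L$ be the linear function with $\nabla^\perp L=S(n(x))$. Since $L_\e=L$, Morrey's inequality for $v-L$ in $B_\e(x)$ yields $|v(x)-v_\e(x)|\le C\e\,\beta_\e(x)^{1/4}$. H\"older's inequality completes the proof. \hfill$\Box$

\medskip

Away from the boundary the convergence of $\delta_\e$ has a rate. This is the only place where the relation between $e$ and $\sigma$ is used, apart from the uniqueness of the stress.

\begin{proposition}\label{interior}
Let $F\subset\Omega$ be compact. Every Hencky solution satisfies
\[
\int_F\delta_\e\,d|p|=o(\e).
\]
Every evolution with $\sigma(0)\in H^{1/2}_{loc}(\Omega;\R^2)$ satisfies
\[
\int_0^T\!\!\int_F\delta_\e\,d|\dot p(t)|\,dt=o(\e),
\]
where $\delta_\e$ is formed with $\sigma(t)$ and $\dot p(t)$.
\end{proposition}
{\bf Proof:} Take $\eta\in C_c^\infty(\Omega)$ with $\eta\ge\chi_F$, and let $2\e<\mbox{dist}(\mbox{supp}\,\eta,\partial\Omega)$. Let $\sigma$ calibrate $(U,\A f,q)$, where $f\in L^2(\Omega;\R^2)$. Apply (\ref{GG}) to $\eta(v_{\e'}-v_\e)$ and note that $(\sigma_{\e'}-\sigma_\e)\cdot n=\delta_\e-\delta_{\e'}$. Letting $\e'\to0$ and using (\ref{limits}), we obtain
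\[
\int\eta\,\delta_\e\,d|q|=-\int\eta\,\A f\cdot(\sigma-\sigma_\e)\,dx-\int(v-v_\e)\nabla^\perp\eta\cdot(\A f\,dx+dq).
\]
The last integral is bounded by $C\e(\|f\|_{L^2}+|q|(\Ob))$. It is also $o(\e)$: for the part involving $q$ this follows from (\ref{limits}), and for the other part from dominated convergence, since $(v-v_\e)/\e\to0$ wherever $v$ is differentiable.

With $\bar\eta(x,y)=\frac12(\eta(x)+\eta(y))$, introduce the symmetric nonnegative form
\[
\mathcal B_\e(f,h)=\frac12\iint\bar\eta(x,y)\,\A\big(f(x)-f(y)\big)\cdot\big(h(x)-h(y)\big)\,\rho_\e(x-y)\,dx\,dy.
\]
Exchanging $x$ and $y$ in the term containing $f(y)$, we get
\[
\mathcal B_\e(f,\sigma)=\iint\bar\eta(x,y)\,\A f(x)\cdot\big(\sigma(x)-\sigma(y)\big)\rho_\e(x-y)\,dx\,dy.
\]
As $|\bar\eta(x,y)-\eta(x)|\le C\e$ for $|x-y|<\e$, this differs from $\int\eta\,\A f\cdot(\sigma-\sigma_\e)\,dx$ by at most
\[
C\e\,\|f\|_{L^2}\Big(\iint_{\Omega\times\Omega}|\sigma(x)-\sigma(y)|^2\rho_\e(x-y)\,dx\,dy\Big)^{1/2}.
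\]
The last factor is bounded in terms of $K$ and $\Omega$, and tends to zero. Altogether,
\begin{equation}\label{energy}
\int\eta\,\delta_\e\,d|q|+\mathcal B_\e(f,\sigma)=\e R_\e,\qquad R_\e\to0,\quad |R_\e|\le C\big(\|f\|_{L^2}+|q|(\Ob)\big).
\end{equation}

For a Hencky solution $f=\sigma$, and the claim follows from $\mathcal B_\e(\sigma,\sigma)\ge0$.

For an evolution $f=\dot\sigma(t)$ and $q=\dot p(t)$. The terms in (\ref{energy}) are measurable in $t$, because $\dot p$ is weakly$^*$ measurable and $t\mapsto\eta\sigma_\e(t)$ is continuous in the uniform norm. We have $\mathcal B_\e(\dot\sigma,\sigma)=\frac12\frac{d}{dt}\mathcal B_\e(\sigma,\sigma)$. Integration in time and dominated convergence therefore give
\[
\int_0^T\!\!\int\eta\,\delta_\e\,d|\dot p|\,dt\le\tfrac12\mathcal B_\e(\sigma(0),\sigma(0))+o(\e).
\]
For a fixed $\Omega'\subset\subset\Omega$,
\[
\mathcal B_\e(\sigma(0),\sigma(0))\le C\e\iint_{\{x,y\in\Omega',\ |x-y|<\e\}}\frac{|\sigma(0,x)-\sigma(0,y)|^2}{|x-y|^3}\,dx\,dy,
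\]
and this is $o(\e)$ since $\sigma(0)\in H^{1/2}(\Omega';\R^2)$. \hfill$\Box$

\medskip

We also need the structure of planar sets of finite perimeter. Such a set is {\em indecomposable} if it is not the disjoint union of two sets of positive measure whose perimeters add up to its own. The following is contained in \cite[Theorem 1 and Corollary 1]{ACMM}. Here $\partial^*$ is the reduced boundary, and inclusions between sets of finite perimeter are understood up to null sets.

\begin{proposition}\label{Jordan}
Let $E\subset\R^2$ be a bounded set of finite perimeter and positive measure. Then $E$ is a countable disjoint union of indecomposable components, and each indecomposable subset of $E$ is contained in one of them. Up to $\Hs$-null sets, $\partial^*E$ is the union of the reduced boundaries of the components. The reduced boundary of each component is, up to an $\Hs$-null set, a countable union of rectifiable Jordan curves, one of which encloses that component.
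\end{proposition}

We refer to these Jordan curves as the {\em curves of $E$}.

\section{Uniqueness of displacements}

This section contains the proof of Theorem \ref{main}. Both parts will be reduced to the following situation. The function $g$ is admissible, and one field $\sigma=\nabla^\perp v\in\mathcal K$ calibrates two triples $(U_1,e,q_1)$ and $(U_2,e,q_2)$ in $\mathcal A(g)$. In addition, there is a sequence $\e_j\to0$ such that
\begin{equation}\label{rate}
\frac1{\e_j}\int_F\delta_{\e_j}\,d|q_i|\to0\qquad\mbox{for }i=1,2\mbox{ and all compact }F\subset\Omega.
\end{equation}
We shall prove that $U_1=U_2$. The two triples have the same functional $\ell$. Let $z=U_1-U_2$ in $\Omega$ and $z=0$ elsewhere. The boundary condition in $\mathcal A(g)$ shows that $Dz=q_1-q_2$ in $\R^2$. Put $\mu=|q_1|+|q_2|$.

The first step is that the calibration fixes the direction of both plastic strains.

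\begin{lemma}\label{direction}
There is a Borel field $n$ of unit vectors such that $q_i=n|q_i|$ for $i=1,2$. Consequently $|Dz|\le\mu$, and $dDz/d|Dz|=\pm n$ at $|Dz|$-a.e. point.
\end{lemma}
{\bf Proof:} By (\ref{limits}), $\sigma_\e\to S(dq_i/d|q_i|)$ in $L^4(|q_i|)$. Along a subsequence the convergence holds $|q_i|$-a.e. for both $i$. Set $n=S^{-1}(\lim\sigma_\e)$ where this limit exists and belongs to $\partial K$, and let $n$ be a fixed unit vector elsewhere. \hfill$\Box$

\medskip

From now on $\delta_\e$ and $\beta_\e$ are formed with this $n$. For $\lambda>0$ let $E_\lambda=\{z>\lambda\}\subset\Omega$. By the coarea formula \cite[Theorem 3.40]{AFP},
\begin{equation}\label{coarea}
\int_0^\infty\!\!\int_{\partial^*E_\lambda}h\,d\Hs\,d\lambda\le\int_{\Ob}h\,d\mu\qquad\mbox{for every Borel }h\ge0,
\end{equation}
and for a.e. $\lambda$ the set $E_\lambda$ has finite perimeter, with normal $\pm n$ at $\Hs$-a.e. point of $\partial^*E_\lambda$. Let $F_j$ be compact sets whose interiors increase to $\Omega$. By (\ref{limits}) and (\ref{rate}) we may pass to a subsequence of $(\e_j)$ for which the functions $h_j=\beta_{\e_j}+\e_j^{-1}\delta_{\e_j}\chi_{F_j}$ satisfy $\sum_j\int h_j\,d\mu<\infty$. Then (\ref{coarea}) gives, for a.e. $\lambda$,
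\begin{equation}\label{good}
\int_{\partial^*E_\lambda}\Big(\beta_{\e_j}+\frac{\delta_{\e_j}}{\e_j}\chi_{F_j}\Big)\,d\Hs\to0.
\end{equation}
Let $\Lambda$ be the set of all $\lambda>0$ with these properties. Its complement in $(0,\infty)$ is a null set.

Let $\gamma\subset\Ob$ be a curve of $E_\lambda$, $\lambda\in\Lambda$, parametrized by arclength in either direction. Then $(\gamma')^\perp=s\,n(\gamma)$ a.e., where $s$ is a measurable function with values $\pm1$. Hence
\begin{equation}\label{chain}
(\phi\circ\gamma)'=s\,n\cdot\nabla^\perp\phi\qquad\mbox{for }\phi\in C^1(\R^2).
\end{equation}
Take $\phi=v_{\e_j}$. By (\ref{good}), $\sigma_{\e_j}\to S(n)$ in $L^4(\gamma)$, and therefore
\begin{equation}\label{slope}
(v\circ\gamma)'=s\,H(n)\quad\mbox{a.e.}
\end{equation}
In particular $(v\circ\gamma)'=G(\gamma')$ where $s=1$. A priori the sign $s$ may change on every subarc. The next lemma excludes this inside $\Omega$.

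\begin{lemma}\label{chords}
Let $\lambda\in\Lambda$ and let $\gamma$ be a curve of $E_\lambda$. Each connected component of $\gamma\cap\Omega$ is an open segment with endpoints on $\partial\Omega$. The endpoints $a,b$ can be ordered so that $v$ increases from $a$ to $b$ at the constant rate $G(d)$, where $d=(b-a)/|b-a|$.
\end{lemma}
{\bf Proof:} Fix $\varrho\in C_c^\infty(B_1)$ with $\varrho\ge0$ and $\int\varrho=1$. Let $\varrho_\e=\e^{-2}\varrho(\cdot/\e)$, $\tilde v_\e=v*\varrho_\e$ and $\tilde\sigma_\e=\nabla^\perp\tilde v_\e$. As $\partial_k\varrho_\e$ has integral zero,
\[
n(x)\cdot\partial_k\tilde\sigma_\e(x)=\int\partial_k\varrho_\e(x-y)\big(n(x)\cdot\sigma(y)-H(n(x))\big)\,dy.
\]
The second factor has a sign, and $|\nabla\varrho_\e|\le C\rho_\e/\e$. Thus $|n\cdot\partial_k\tilde\sigma_\e|\le C\delta_\e/\e$. Applying (\ref{chain}) to $\phi=\partial_k\tilde v_\e$ for $k=1,2$, we find
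\[
|(\tilde\sigma_\e\circ\gamma)'|\le \frac{C}{\e}\,\delta_\e\circ\gamma\quad\mbox{a.e.}
\]

Let $\gamma_0$ be a compact subarc of $\gamma$ contained in $\Omega$. By (\ref{good}), the oscillation of $\tilde\sigma_{\e_j}$ on $\gamma_0$ tends to zero. Also $|\tilde\sigma_\e-S(n)|^4\le C\beta_\e$, so $\tilde\sigma_{\e_j}\to S(n)$ in $L^4(\gamma_0)$. It follows that $S(n)$, and hence $n$, is a.e. constant on $\gamma_0$. So $\gamma_0$ lies on a line. Being injective, it traverses a segment in one direction, and $s$ is constant on it.

Thus $\gamma$ is locally straight in $\Omega$, and in particular it is not contained in $\Omega$. Each component of $\gamma\cap\Omega$ is then a segment ending on $\partial\Omega$. We orient it so that $s=1$ and use (\ref{slope}). \hfill$\Box$

\medskip

We call these segments the {\em chords} of $\gamma$. Next we study $v$ near a point $x_0\in\gamma\cap\partial\Omega$. The key observation is that all lower level sets also have a curve through $x_0$. Any change of $v$ at $x_0$ is therefore seen by a set of levels of positive measure. Put
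\[
\omega(r)=\|e\|_{L^2(\Omega\cap B_r(x_0))}+\frac1r\inf_{c\in\R}\int_{\partial\Omega\cap B_r(x_0)}|g-c|\,d\Hs.
\]

\begin{lemma}\label{weight}
Let $\lambda_0\in\Lambda$, let $\gamma$ be a curve of $E_{\lambda_0}$, and let $x_0\in\gamma\cap\partial\Omega$ and $0<2r<\mbox{\rm diam}\,\gamma$. If $\phi\in\mathcal L$ and $\phi=v$ on $\Ob\setminus B_r(x_0)$, then
\[
\lambda_0\,|v(x_0)-\phi(x_0)|\le Cr\,\omega(r),
\]
where $C$ depends only on $K$.
\end{lemma}
{\bf Proof:} Let $Y$ be the component of $E_{\lambda_0}$ to which $\gamma$ belongs, so that $\gamma\subset\mbox{supp}\,|D\chi_Y|$. Let $\lambda\in\Lambda\cap(0,\lambda_0)$. Since $Y\subset E_\lambda$, Proposition \ref{Jordan} provides a curve $\gamma_\lambda$ of $E_\lambda$ whose inside $V$ contains $Y$. Hence $\gamma\subset\overline V$. Since $\gamma_\lambda\subset\Ob$ and $\Omega$ is convex, $V\subset\Omega$. It follows that $x_0\in\overline V\setminus V=\gamma_\lambda$. Also $\mbox{diam}\,\gamma_\lambda\ge\mbox{diam}\,\gamma>2r$, so $\gamma_\lambda$ contains a point at which $\phi=v$.

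By (\ref{chain}) and (\ref{slope}),
\[
\big|\big((v-\phi_\e)\circ\gamma_\lambda\big)'\big|=H(n)-n\cdot\nabla^\perp\phi_\e\quad\mbox{a.e.}
\]
Integrating between these two points of $\gamma_\lambda$, we get
\[
|v(x_0)-\phi(x_0)|-C\e\le\int_{\partial^*E_\lambda}\big(H(n)-n\cdot\nabla^\perp\phi_\e\big)\,d\Hs.
\]
We integrate over $\lambda\in(0,\lambda_0)$, use (\ref{coarea}) and then (\ref{gap}) for both triples, and let $\e\to0$. This gives
\[
\lambda_0\,|v(x_0)-\phi(x_0)|\le2\,\ell(v-\phi).
\]
Since $\int_{\partial\Omega}\partial_\tau(v-\phi)\,d\Hs=0$, we may replace $g$ by $g-c$ in $\ell(v-\phi)$. The function $v-\phi$ vanishes on $\Ob\setminus B_r(x_0)$ and its Lipschitz constant is bounded in terms of $K$. Hence $\ell(v-\phi)\le Cr\,\omega(r)$. \hfill$\Box$

\medskip

It follows that near a non-singular point $v$ has the largest possible slope in a direction tangent to the boundary. For $x_0\in\partial\Omega$ we fix a unit vector $N$ such that $N\cdot(x-x_0)>0$ for all $x\in\Omega$.

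\begin{lemma}\label{taut}
Let $\lambda_0\in\Lambda$, let $\gamma$ be a curve of $E_{\lambda_0}$, and suppose that $x_0\in\gamma\cap\partial\Omega$ is not singular for $g$. Then there are $r_k\to0$, points $x_k^\pm\in\Ob$ and a unit vector $\xi$ with $N\cdot\xi=0$, such that
\[
\frac{x_k^\pm-x_0}{r_k}\to\pm\xi,\qquad\frac{v(x_k^\pm)-v(x_0)}{r_k}\to\pm G(\xi).
\]
\end{lemma}
{\bf Proof:} Choose $r_k\to0$ with $\omega(r_k)\to0$. The functions
\[
f^+(x)=G(x-x_0)-v(x)+v(x_0),\qquad f^-(x)=G(x_0-x)+v(x)-v(x_0)
\]
vanish at $x_0$. Because $v\in\mathcal L$, they are nondecreasing along every ray from $x_0$. Let $m_k^\pm\ge0$ be the minimum of $f^\pm$ on $\Ob\cap\partial B_{r_k}(x_0)$, attained at $x_k^\pm$. By convexity of $\Omega$, $f^\pm\ge m_k^\pm$ on $\Ob\setminus B_{r_k}(x_0)$. Hence the two functions
\[
\min\{v,\ v(x_0)-m_k^++G(\cdot-x_0)\},\qquad\max\{v,\ v(x_0)+m_k^--G(x_0-\cdot)\}
\]
agree with $v$ on that set. They belong to $\mathcal L$, and at $x_0$ they differ from $v$ by $m_k^+$ and $m_k^-$ respectively. Lemma \ref{weight} shows that $m_k^\pm=o(r_k)$.

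Along a subsequence, $\pm(x_k^\pm-x_0)/r_k$ converges to a unit vector $\xi^\pm$, and then $\pm(v(x_k^\pm)-v(x_0))/r_k\to G(\xi^\pm)$. Dividing $v(x_k^+)-v(x_k^-)\le G(x_k^+-x_k^-)$ by $r_k$ we obtain
\[
G(\xi^+)+G(\xi^-)\le G(\xi^++\xi^-).
\]
By (\ref{strict}), $\xi^+=\xi^-=:\xi$. Finally $N\cdot(x_k^\pm-x_0)\ge0$ for both signs, so $N\cdot\xi=0$. \hfill$\Box$

\begin{proposition}\label{extrema}
Let $\lambda\in\Lambda$ and let $\gamma$ be a curve of $E_\lambda$. Every point at which $v|_\gamma$ has a local maximum or a local minimum, strict or not, lies on $\partial\Omega$ and is singular for $g$.
\end{proposition}
{\bf Proof:} We first show that both endpoints of a chord are singular. Let $a$, $b$ and $d$ be as in Lemma \ref{chords}. Suppose that $x_0=b$ is not singular, and apply Lemma \ref{taut}. The points $y_k=b-r_kd$ satisfy $v(b)-v(y_k)=r_kG(d)$, so
\[
G(\xi)+G(d)=\lim_{k\to\infty}\frac{v(x_k^+)-v(y_k)}{r_k}\le G(\xi+d).
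\]
By (\ref{strict}), $\xi=d$. This is impossible, since $N\cdot\xi=0$, whereas $N\cdot d<0$ because $y_k\in\Omega$. If $x_0=a$ is not singular, the same computation with $y_k=a+r_kd$ and $v(y_k)-v(x_k^-)$ gives $\xi=d$, whereas $N\cdot d>0$.

As $g$ is admissible, $\gamma$ has only finitely many chords. On a chord $v$ is strictly monotone, so no local extremum lies in $\Omega$. Let $x_0\in\gamma\cap\partial\Omega$ be non-singular. Then $x_0$ is not in the closure of the union of the chords, and so an open arc of $\gamma$ around $x_0$ lies in $\partial\Omega$. An open arc in the Jordan curve $\partial\Omega$ is relatively open. Hence $\gamma$ and $\partial\Omega$ coincide near $x_0$.

The points $x_k^\pm\in\Ob$ of Lemma \ref{taut} are at distance $o(r_k)$ from the line $\{N\cdot(x-x_0)=0\}$, which does not meet $\Omega$. Therefore there are $y_k^\pm\in\partial\Omega$ with $|y_k^\pm-x_k^\pm|=o(r_k)$. For large $k$ these points lie on $\gamma$, and $v(y_k^-)<v(x_0)<v(y_k^+)$ because $G(\xi)>0$. Thus $x_0$ is not a local extremum of $v|_\gamma$. \hfill$\Box$

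\medskip

A closed level curve would have to turn at four or more singular points. We now make this precise and finish the proof.

\medskip

{\bf Proof of Theorem \ref{main}:} We first show that $U_1=U_2$ in the situation described at the start of this section. If not, we may exchange the indices so that $|\{z>0\}|>0$. Then $|E_\lambda|>0$ for some $\lambda\in\Lambda$. Let $\gamma$ be a curve of $E_\lambda$.

By Proposition \ref{extrema}, $v|_\gamma$ has at most three local extrema. Between consecutive ones it is strictly monotone, so maxima and minima alternate and their total number is even. Hence there is exactly one minimum point $a$ and one maximum point $b$, and $v$ increases along each of the two arcs of $\gamma$ from $a$ to $b$. Parametrize one of these arcs from $a$ to $b$. By (\ref{slope}), $s=1$ a.e. on it. With $d=(b-a)/|b-a|$ we obtain
\[
\int H\big((\gamma')^\perp\big)=v(b)-v(a)\le G(b-a)=S(d^\perp)\cdot(b-a)^\perp=\int S(d^\perp)\cdot(\gamma')^\perp.
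\]
The first integrand is at least as large as the last, so they agree a.e. This means that $S((\gamma')^\perp)=S(d^\perp)$, that is, $\gamma'=d$ a.e. Both arcs are thus the segment $[a,b]$, which is absurd for a Jordan curve. Hence $U_1=U_2$.

To prove (b), let $(u_i,\sigma_i,p_i)$, $i=1,2$, be Hencky solutions, with $\sigma_i=\nabla^\perp v_i$ and associated functionals $\ell_i$. By Lemma \ref{basic},
\[
0\le\ell_1(v_1-v_2)+\ell_2(v_2-v_1)=-\int_\Omega\A(\sigma_1-\sigma_2)\cdot(\sigma_1-\sigma_2)\,dx.
\]
So the stresses coincide, as is well known. Proposition \ref{interior} gives (\ref{rate}) for any sequence $\e_j\to0$. Therefore $u_1=u_2$, and then $p_1=p_2$.

To prove (a), let $(u_i,\sigma_i,p_i)$ be two evolutions with the same initial state. The same computation gives
\[
\frac{d}{dt}\int_\Omega\A(\sigma_1-\sigma_2)\cdot(\sigma_1-\sigma_2)\,dx\le0\quad\mbox{for a.e. }t,
\]
so $\sigma_1=\sigma_2=:\sigma$. By Proposition \ref{interior} we can choose $\e_j\to0$ such that
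\[
\frac1{\e_j}\int_0^T\!\!\int_{F_j}\delta_{\e_j}\,d|\dot p_i(t)|\,dt\le2^{-j},\qquad i=1,2.
\]
Summing over $j$, we see that for a.e. $t$ the triples $(\dot u_i(t),\A\dot\sigma(t),\dot p_i(t))$ satisfy (\ref{rate}). For a.e. $t$ they also belong to $\mathcal A(\dot w(t))$, are calibrated by $\sigma(t)$, and $\dot w(t)$ is admissible. Hence $\dot u_1(t)=\dot u_2(t)$ for a.e. $t$. Integration gives $u_1=u_2$. Since $p_i$ is determined by $u_i$, $\sigma$ and $w$, also $p_1=p_2$. \hfill$\Box$

\section{Examples of non-uniqueness}

Here $K$ is the unit disc and $\A=I$. Let $Q=(-1,1)^2$, with outer normal $\nu_Q$. Let $g=1$ on the vertical sides of $Q$ and $g=-1$ on the horizontal sides. Both examples are built from a state in which all four sides are at yield.

\begin{lemma}\label{square}
Let $(u_*,\sigma_*,p_*)$ be a Hencky solution in $Q$ with datum $Mg$. If $M$ is large enough, then $\sigma_*\cdot\nu_Q=g$ a.e. on $\partial Q$. Consequently
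\begin{equation}\label{mass}
|p_*|(\overline Q)=8M-\int_Q|\sigma_*|^2dx.
\end{equation}
\end{lemma}
{\bf Proof:} Write $\sigma_*=\nabla^\perp v$, and let $P^+=\{(1,-1),(-1,1)\}$ and $P^-=\{(1,1),(-1,-1)\}$. For Lipschitz $\phi$,
\[
\int_{\partial Q}g\,\partial_\tau\phi\,d\Hs=\sum_{a\in P^+}\sum_{b\in P^-}\big(\phi(a)-\phi(b)\big).
\]
Put $\kappa=8-\int_{\partial Q}g\,\partial_\tau v\,d\Hs$. This is the sum of the four nonnegative numbers $2-v(a)+v(b)$. Normalize $v$ by $\max_{P^+}v=1$. Then $-1\le v\le-1+\kappa$ on $P^-$, and hence $v\ge1-\kappa$ on $P^+$. The functions
\[
\psi^-=1-\mbox{dist}(\cdot,P^+),\qquad\psi^+=-1+\mbox{dist}(\cdot,P^-)
\]
therefore satisfy $\psi^--\kappa\le v\le\psi^++\kappa$. Moreover $\psi^-\le\psi^+$, and both equal $\pm1$ on $P^\pm$.

Let $\phi=\min\{\max\{v,\psi^-\},\psi^+\}\in\mathcal L$. Then $\int_{\partial Q}g\,\partial_\tau\phi\,d\Hs=8$, and the inequality $\ell(v-\phi)\ge0$ of Lemma \ref{basic} gives
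\begin{align*}
M\kappa&\le\int_Q\nabla v\cdot\nabla(\phi-v)\,dx\le\int_Q\nabla\phi\cdot\nabla(\phi-v)\,dx\\
&=\int_Q\nabla\psi^-\cdot\nabla(\psi^--v)_+\,dx-\int_Q\nabla\psi^+\cdot\nabla(v-\psi^+)_+\,dx.
\end{align*}
The fields $\nabla\psi^\pm$ belong to $BV(Q;\R^2)$, and the two positive parts take values in $[0,\kappa]$. After integration by parts, the last line is at most $C_0\kappa$ with an absolute constant $C_0$. If $M>C_0$, then $\kappa=0$. Since $|\sigma_*\cdot\nu_Q|\le1$, this forces $\sigma_*\cdot\nu_Q=g$. Now (\ref{mass}) is (\ref{cal}). \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{sharp}:} Fix $M$ and $(u_*,\sigma_*,p_*)$ as in Lemma \ref{square}. In case (i) let $\Omega=B_{\sqrt2}(0)$ and $\Gamma=\emptyset$. In case (ii) let $\Omega$ be the H-shaped interior of $\overline Q\cup\{1\le|x_1|\le2,\ |x_2|\le2\}$, and let
\[
\Gamma=\{|x_1|=1,\ 1<|x_2|<2\}\subset\partial\Omega.
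\]
For a parameter $\theta\in[-1,1]$ and $t\ge0$, define in $\Omega$
\[
u_\theta(t)=\left\{\begin{array}{ll}
u_*+\theta t&\mbox{in }Q,\\
M+t+|x_1|-1&\mbox{where }|x_1|>1,\\
-(M+t+|x_2|-1)&\mbox{where }|x_1|<1<|x_2|.
\end{array}\right.
\]
The last region is empty in case (ii). Let $\sigma=\sigma_*$ in $Q$ and $\sigma=\nabla u_\theta$ in $\Omega\setminus\overline Q$. This field does not depend on $t$ or $\theta$. By Lemma \ref{square} its normal traces match across $\Omega\cap\partial Q$, so $\sigma\in\mathcal K$.

In case (i) let $w(t)$ be the trace of $u_\theta(t)$. It is piecewise smooth, with jumps at the four corners of $Q$. In case (ii) let $w(t)=-(M+t)$ on the horizontal sides of $Q$, let $w(t)=(M+t)(2|x_2|-3)$ on $\Gamma$, and let $w(t)=u_\theta(t)$ on the rest of $\partial\Omega$. This function is Lipschitz. In both cases $w$ is affine in $t$ and independent of $\theta$. On $\Gamma$ we have $\sigma\cdot\nu=-1$ and $w-u_\theta=-(M+t)k$, where $k=4-2|x_2|\ge0$.

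With $\Hs_{\partial Q}$ and $\Hs_\Gamma$ denoting the restrictions of $\Hs$, set
\[
p_\theta(t)=p_*+t(g-\theta)\,\nu_Q\,\Hs_{\partial Q}-(M+t)\,k\,\nu\,\Hs_\Gamma.
\]
Then $(u_\theta(t),\sigma,p_\theta(t))\in\mathcal A(w(t))$. The Gauss--Green formula on each component of $\Omega\setminus\overline Q$ gives
\begin{equation}\label{work}
\int_{\partial\Omega}(\sigma\cdot\nu)\,w(t)\,d\Hs-\int_\Omega|\sigma|^2dx=(M+t)\Big(8+\int_\Gamma k\,d\Hs\Big)-\int_Q|\sigma_*|^2dx.
\end{equation}
Since $|\theta|\le1$, we have $\int_{\partial Q}|g-\theta|\,d\Hs=8$. By (\ref{mass}), $|p_\theta(t)|(\Ob)$ is therefore at most the right side of (\ref{work}). The opposite inequality, namely $\ge$ in (\ref{cal}), holds for every $\sigma\in\mathcal K$ and every triple in $\mathcal A(w(t))$, on any Lipschitz domain \cite[Section 2]{BF2}. So $(u_\theta(t),\sigma,p_\theta(t))$ is a Hencky solution for each $\theta$, and for $t>0$ these solutions are distinct. In particular $\sigma\in H^1_{loc}(\Omega;\R^2)$.

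Finally, $(\dot u_\theta,0,\dot p_\theta)\in\mathcal A(\dot w)$, and differentiating (\ref{work}) in $t$ shows that
\[
|\dot p_\theta|(\Ob)=8+\int_\Gamma k\,d\Hs=\int_{\partial\Omega}(\sigma\cdot\nu)\,\dot w\,d\Hs.
\]
Thus $t\mapsto(u_\theta(t),\sigma,p_\theta(t))$ is an evolution for each $\theta\in[-1,1]$, and all of these have the same initial state. \hfill$\Box$

\section{Acknowledgements}

Besides the strategy of \cite{MNT}, several ideas used here have earlier sources. Straight characteristics, along which the displacement is constant, were obtained in \cite{BF1} on convex open subsets of the plastic zone, building on \cite{JOP}; Lemma \ref{chords} is a counterpart that needs no open plastic set. The passage from $\sigma$ to a Lipschitz potential is the device that links planar least gradient problems to optimal transport \cite{GRS}. The recovery of the stress on the support of the plastic strain by averaging, for strictly convex $K$, appears in \cite{DDM}. Proposition \ref{interior} is a fractional variant of the interior stress estimates of \cite{BeF}. The free central square in Section 4 is modelled on Brothers' example for the least gradient problem (see \cite{MRS}).

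\end{document}
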